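\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{enumitem}
\setenumerate[1]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
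\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\def\acts{\curvearrowright}

\title{Equivariant $\mathcal{Z}$-stability is not determined by crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.}
Let $G$ be a second countable locally compact abelian group with a closed subgroup isomorphic to $\R^2$. We construct outer $G$-actions, on the Cuntz algebra $\Ot$ and on a unital classifiable $C^*$-algebra with a unique trace, that are not equivariantly $\JS$-stable although the crossed product by every closed subgroup of $G$ is classifiable. For $G=\R^2$ we find continuum many such actions on $\Ot$. Each of their one-parameter subgroups has the Rokhlin property, and they all become cocycle conjugate after tensoring with $\JS$. For $G=\R$ we give an example with $\JS$-stable crossed products on a simple exact, non-nuclear $C^*$-algebra.

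\section*{Introduction}

The examples of Villadsen, R\o rdam and Toms \cite{Vil,Ror03,Toms} showed that simple nuclear $C^*$-algebras can only be classified by $K$-theory and traces under a regularity hypothesis, namely absorption of the Jiang--Su algebra $\JS$. The corresponding hypothesis for an action $\alpha\colon G\acts A$ is \emph{equivariant $\JS$-stability}: $\alpha$ should be cocycle conjugate to $\alpha\otimes\id_\JS$. It is a basic question for the classification of group actions whether this is a new hypothesis, or whether it follows from regularity of the $C^*$-algebras involved.

For countable discrete amenable groups, Szab\'o conjectured that it follows from regularity of $A$ alone \cite[Conjecture A]{SzSI}, and he had proved this for Kirchberg algebras \cite{SzKP}. In the presence of traces, the method of Matui--Sato \cite{MS} reduces the problem to the tracial central sequence algebra. This led to positive results under restrictions on the trace simplex, by Gardella--Hirshberg--Vaccaro \cite{GHV} and, for single automorphisms acting arbitrarily on the traces, by Wouters \cite{Wou}. The unital stably finite case has now been proved in full \cite{OAI}, and Gardella has extended it to amenable actions of non-amenable groups \cite{Gar}.

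For non-discrete groups the conjecture cannot hold as it stands. For instance, the circle action $\bigotimes\Ad\operatorname{diag}(1,z)$ on the CAR algebra has a fixed point algebra with a character. This obstruction shows up in the crossed product, which must be $\JS$-stable whenever the action is equivariantly $\JS$-stable. Several results suggest that crossed products should carry all the relevant information. Izumi \cite{Izu} proved that a faithful minimal action of a compact group whose fixed point algebra is a Kirchberg algebra is isometrically shift-absorbing, so it is covered by the dynamical Kirchberg--Phillips theorem of Gabe--Szab\'o \cite{GS}. Kishimoto \cite{Kis} proved that a Rokhlin flow on a Kirchberg algebra has a purely infinite simple crossed product, and the converse holds for quasi-free flows on $\Oi$ \cite{BKR}. Houdayer--Marrakchi \cite{HM} recently proved that an outer flow on the hyperfinite II$_1$ factor has the Rokhlin property once its crossed product is a factor. Gabe and Szab\'o leave open the problem of describing isometric shift-absorption in familiar terms for general groups. This leads to the following question.

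\begin{quote}
Let $\alpha$ be an outer action of a locally compact amenable group $G$ on a $C^*$-algebra $A$. Suppose that $A\rtimes_\alpha H$ is classifiable for every closed subgroup $H\subseteq G$, including the trivial one. Is $\alpha$ equivariantly $\JS$-stable?
\end{quote}

We answer it in the negative. Recall that a second countable locally compact abelian group is the product of some $\R^n$ and a group with a compact open subgroup. Our first two theorems cover all such groups with $n\geq2$.

\begin{theoremintro}\label{thm:A}
Let $G=\R^2\times G'$, where $G'$ is a second countable locally compact abelian group. There is an outer action $\alpha\colon G\acts\Ot$ such that:
\begin{enumerate}
\item for every closed subgroup $H\subseteq G$, the crossed product $\Ot\rtimes_\alpha H$ is isomorphic to $\Ot$ or to $\Ot\otimes\K$;
\item $\alpha\otimes\id_\JS$ has the Rokhlin property;
\item $\alpha$ is not equivariantly $\JS$-stable.
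\end{enumerate}
\end{theoremintro}

The actions $\alpha$ and $\alpha\otimes\id_\JS$ are $KK^G$-equivalent and have isomorphic crossed products by all closed subgroups. For $G=\R^k$ with $k\geq2$, the second is the unique Rokhlin action on $\Ot$ \cite{GS}, while the first has neither the Rokhlin property nor isometric shift-absorption. So neither property can be characterized by outerness, the $KK^G$-class and the isomorphism classes of these crossed products. For $\R^2$ the failure is not visible on any proper closed subgroup, and it occurs in many different ways.

\begin{corollaryintro}\label{cor:B}
There are continuum many pairwise non-cocycle conjugate outer actions of $\R^2$ on $\Ot$ with the properties in Theorem \ref{thm:A}. Their $\JS$-stabilizations are all cocycle conjugate. The restriction of each of them to any proper closed subgroup is equivariantly $\JS$-stable, and each one-parameter subgroup acts with the Rokhlin property.
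\end{corollaryintro}

The same phenomenon occurs for finite algebras with the simplest possible trace simplex.

\begin{theoremintro}\label{thm:C}
Let $G$ be as in Theorem \ref{thm:A}. There are a unital classifiable $C^*$-algebra $A$ with a unique trace and a strongly outer action $\alpha\colon G\acts A$ such that:
\begin{enumerate}
\item $A\rtimes_\alpha H$ is classifiable for every closed subgroup $H\subseteq G$;
\item every matrix algebra embeds unitally into the tracial central sequence algebra of $A$, with image represented by sequences of $\alpha$-invariant elements;
\item $\alpha$ is not equivariantly $\JS$-stable.
\end{enumerate}
\end{theoremintro}

For discrete amenable groups, condition (2) is equivalent to equivariant $\JS$-stability \cite[Theorem 2.1]{Wou}. Theorem \ref{thm:C} shows that this reduction breaks down for $\R^2$, even when all crossed products are assumed to be classifiable. For non-amenable discrete groups, the failure of the underlying equivariant property (SI) was discovered in \cite{GKV}.

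For flows we obtain a weaker statement.

\begin{theoremintro}\label{thm:D}
There is a strongly outer flow $\alpha$ on a separable, unital, simple, exact $C^*$-algebra $A$ with a unique trace, such that $A\rtimes_\alpha H$ is $\JS$-stable for every closed subgroup $H\subseteq\R$, but $\alpha$ is not equivariantly $\JS$-stable.
\end{theoremintro}

Two limitations should be stated. First, the algebra in Theorem \ref{thm:D} is not nuclear. We do not settle the question for flows on nuclear $C^*$-algebras; the theorem only shows that a positive answer would have to use more than exactness. Second, the nuclear examples are detected by a crossed product that is \emph{twisted} by a scalar $2$-cocycle on $\R^2$ (Proposition \ref{prop:twisted}), and this is how we tell apart the actions in Corollary \ref{cor:B}. We do not know whether a criterion involving all twisted crossed products holds in the nuclear case. Closed subgroups of $\R$ have no non-trivial twists, so by Theorem \ref{thm:D} it fails in the exact case.

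The proofs rest on the following observation. Rieffel deformation \cite{Rie} along an action of $\R^2$ changes the product of two elements by a phase that is bilinear in their frequencies. It can therefore create large central noncommutative tori and make an algebra $\JS$-stable. On almost invariant elements, however, the phase is almost trivial, so equivariant $\JS$-stability is unaffected. We make this precise with the completely positive Gaussian smoothing maps that appear in the work of Kaschek--Neumaier--Waldmann \cite{KNW}. It remains to find suitable non-$\JS$-stable algebras to deform. In the finite case we use Villadsen's construction from \cite{Vil}. In the traceless case we give a version of R\o rdam's example \cite{Ror03} as a Toeplitz--Pimsner algebra, since we need a circle action and vanishing $K$-theory. The Euler class argument there is adapted from \cite{Ror03}, and the proof of simplicity follows Kumjian \cite{Kum}.

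Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:reduction} we define the deformed systems and reduce their equivariant $\JS$-stability to a property of the undeformed algebra. Section \ref{sec:regular} shows that their crossed products are classifiable. The two algebras to be deformed are built in Section \ref{sec:seeds}, and the main results are derived in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We use the following conventions.
\begin{itemize}[itemsep=2pt]
\item Groups are second countable and locally compact, and actions are point-norm continuous. The pairing of an abelian group $G$ with its dual $\widehat G$ is written $\langle g,p\rangle$. For $\R^2$ it is $e^{ig\cdot p}$.
\item A \emph{trace} is a non-zero, lower semicontinuous, densely finite trace. On unital algebras we normalize it.
\item \emph{Classifiable} means separable, simple, nuclear, $\JS$-stable and satisfying the UCT.
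\item $B_\infty=\ell^\infty(B)/c_0(B)$. If $\alpha\colon G\acts B$, then $B_\infty^\alpha$ consists of the classes of sequences $(x_k)$ with $\|\alpha_g(x_k)-x_k\|\to0$ uniformly for $g$ in compact sets.
\item A bounded sequence $(x_k)$ in $B$ or in its multiplier algebra $\mathcal M(B)$ is \emph{central} if $\|[x_k,b]\|\to0$ for all $b\in B$.
\end{itemize}
\end{notation}

\begin{definition}
Let $\alpha\colon G\acts A$ be an action. It is \emph{outer} if $\alpha_g$ is outer for every $g\neq0$. If $A$ has a unique trace $\tau$, it is \emph{strongly outer} if its extension to $\pi_\tau(A)''$ is outer. If $A$ is unital and $G$ is abelian, $\alpha$ has the \emph{Rokhlin property} if for every $p\in\widehat G$ there is a central sequence of unitaries $u_k\in A$ with $\|\alpha_g(u_k)-\langle g,p\rangle u_k\|\to0$ uniformly on compact sets.
\end{definition}

\begin{theorem}\label{thm:known}
The following hold.
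\begin{enumerate}
\item A separable $C^*$-algebra $B$ is $\JS$-stable if and only if there is a $*$-homomorphism $B\otimes\JS\to B_\infty$ with $b\otimes1\mapsto b$. Among separable algebras, $\JS$-stability is invariant under stable isomorphism \cite[Sections 2 and 3]{TW07}.
\item An action $\alpha$ on a separable unital $C^*$-algebra $A$ is equivariantly $\JS$-stable if and only if there is a unital $*$-homomorphism $\JS\to A_\infty^\alpha\cap A'$ \cite[Corollary 3.8]{SzSSA}.
\item The Cuntz semigroup of a $\JS$-stable algebra is almost unperforated. A simple, exact, $\JS$-stable algebra without traces is purely infinite \cite{Ror04}.
\item Irrational rotation algebras are approximately divisible \cite{BKuR}, hence contain $\JS$ unitally \cite{TW08}.
\item For $k\geq1$, any two actions of $\R^k$ with the Rokhlin property on a given Kirchberg algebra are cocycle conjugate. For such groups and algebras, the Rokhlin property is equivalent to isometric shift-absorption \cite[Section 6]{GS}.
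\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:outer}
If $\theta$ is an outer automorphism of a simple $C^*$-algebra $V$, then $\theta\otimes\id$ is outer on $V\otimes D$ for every $D\neq0$. Indeed, some slice of an implementing unitary would be a non-zero $x\in\mathcal M(V)$ with $xv=\theta(v)x$ for all $v$. Since $\mathcal M(V)$ has trivial center, $x$ would be a multiple of a unitary.
\end{remark}

\begin{lemma}\label{lem:eigen}
Let $\beta\colon\Z^N\acts D$ be an outer action on a Kirchberg algebra and let $\kappa$ be a character of $\Z^N$. There is a central sequence of contractions $y_k\in D$ such that, for all $d\in D$ and $n\in\Z^N$,
\[
(y_k^*y_k-1)d\to0,\qquad (y_ky_k^*-1)d\to0,\qquad(\beta_n(y_k)-\kappa(n)y_k)d\to0.
\]
\end{lemma}
\begin{proof}
By \cite{SzKP}, $\beta$ absorbs an outer, infinite tensor product action $\delta\colon\Z^N\acts\Oi$. So $(\Oi,\delta)$ embeds unitally and equivariantly into $(D_\infty\cap D')/\operatorname{Ann}(D)$. By a diagonal argument, it suffices to find unitaries $y\in\Oi$ with $\|\delta_{e_i}(y)-\kappa(e_i)y\|$ arbitrarily small for the standard generators $e_i$.

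The Rokhlin theorem of Nakamura and Matui \cite{Nak,Mat} states the following. For every $M$ there are finitely many lattices $L_r=\bigoplus_i m_{r,i}\Z$ with all $m_{r,i}\geq M$ such that, for any $\varepsilon>0$, there are projections $f_{r,g}\in\Oi$, $g\in\Z^N/L_r$, with sum $1$ and $\|\delta_{e_i}(f_{r,g})-f_{r,g+e_i}\|<\varepsilon$. Choose characters $\kappa_r$ of $\Z^N/L_r$ with $|\kappa_r(e_i)-\kappa(e_i)|\leq\pi/M$. For small $\varepsilon$, the unitary $y=\sum_{r,g}\overline{\kappa_r(g)}f_{r,g}$ satisfies $\|\delta_{e_i}(y)-\kappa(e_i)y\|\leq4/M$.
\end{proof}

\section{Reducing equivariant $\JS$-stability to the undeformed algebra}\label{sec:reduction}

From now on $G=\R^2\times G'$ with $G'$ abelian. We regard $\R^2$ as a subgroup of both $G$ and $\widehat G$, and write $\sigma(p,q)=p_1q_2-p_2q_1$ for $p,q\in\R^2$.

\begin{notation}\label{not:setup}
Let $\Gamma$ be the free abelian group on countably many generators. Fix homomorphisms $\varphi\colon\Gamma\to\widehat G$ and $\chi\colon\Gamma\to\T$, and let $\psi=(\psi_1,\psi_2)\colon\Gamma\to\R^2$ be the first component of $\varphi$. We require that
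\[
(\varphi,\chi)(\Gamma)\text{ is dense in }\widehat G\times\T,\qquad\text{and}\qquad\chi,\ \psi_1,\ \psi_2\text{ are injective.}
\]
To arrange this, send the generators to a dense sequence, perturbing each term in turn. Injectivity excludes only countably many values of each of the three coordinates at every step.

Let $V$ be a separable $C^*$-algebra with an action $\rho\colon\T\acts V$, and put $\beta_m=\rho_{\chi(m)}$. For $t\in\R$ let $B_t$ be the twisted crossed product of $V$ by $\Gamma$. It is densely spanned by elements $vU_m$, where $v\in V$ and the unitaries $U_m\in\mathcal M(B_t)$ are universal subject to
\[
U_mvU_m^*=\beta_m(v),\qquad U_mU_n=e^{\frac{it}2\sigma(\psi(m),\psi(n))}U_{m+n}.
\]
Thus $B_0=V\rtimes_\beta\Gamma$, and in $B_t$ we have
\begin{equation}\label{eq:comm}
U_mU_n=e^{it\sigma(\psi(m),\psi(n))}U_nU_m.
\end{equation}
On each $B_t$ we define an action $\alpha$ of $G$ by
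\[
\alpha_g(vU_m)=\langle g,\varphi(m)\rangle\, vU_m.
\]
Given a non-zero projection $e\in V$, we put $A_t=eB_te$. This is a unital $\alpha$-invariant subalgebra. Our examples will be of the form $(A_1,\alpha)$.
\end{notation}

\begin{lemma}\label{lem:gauss}
There are $\alpha$-equivariant completely positive contractions $\Phi\colon B_1\to B_0$ and $\Psi\colon B_0\to B_1$, both given by the formula
\[
vU_m\mapsto e^{-|\psi(m)|^2/4}\,vU_m.
\]
Both $\Psi\Phi$ and $\Phi\Psi$ are equal to $x\mapsto\int_{\R^2}\alpha_y(x)\,d\nu(y)$, where $\nu$ is the standard Gaussian measure.
\end{lemma}
\begin{proof}
Let $T(p)$, $p\in\R^2$, be the Weyl unitaries on $L^2(\R)$, so that $T(p)T(q)=e^{\frac i2\sigma(p,q)}T(p+q)$. The Gaussian unit vector $\xi$ satisfies $\langle T(p)\xi,\xi\rangle=e^{-|p|^2/4}$. By universality, $vU_m\mapsto vU_m\otimes T(\psi(m))$ defines a $*$-homomorphism $B_1\to B_0\otimes\mathcal B(L^2(\R))$. Slicing with the vector state of $\xi$ gives $\Phi$. The complex conjugates of the Weyl unitaries give $\Psi$ in the same way. The last statement follows from $\int e^{iy\cdot p}\,d\nu(y)=e^{-|p|^2/2}$.
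\end{proof}

\begin{theorem}\label{thm:reduction}
The map $\Phi$ induces a $*$-isomorphism
\[
(A_1)_\infty^\alpha\cap A_1'\;\cong\;(A_0)_\infty^\alpha\cap A_0'.
\]
In particular, if $\alpha\colon G\acts A_1$ is equivariantly $\JS$-stable, then $A_0$ is $\JS$-stable.
\end{theorem}
\begin{proof}
Both $\Phi$ and $\Psi$ are $V$-bimodule maps, so they restrict to unital maps between $A_1$ and $A_0$, with dense ranges. We apply them termwise to sequences. By equivariance they map the $C^*$-algebras $(A_1)_\infty^\alpha$ and $(A_0)_\infty^\alpha$ into each other. By Lemma \ref{lem:gauss} and dominated convergence they are mutually inverse on these algebras.

Let $x\in(A_1)_\infty^\alpha$. The element $d=\Phi(x^*x)-\Phi(x)^*\Phi(x)$ is positive by the Schwarz inequality for $\Phi$, and it lies in $(A_0)_\infty^\alpha$. The Schwarz inequality for $\Psi$ gives
\[
0\leq\Psi(d)\leq x^*x-\Psi\Phi(x)^*\,\Psi\Phi(x)=0.
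\]
Hence $d=\Phi\Psi(d)=0$. The same applies to $x^*$, so $x$ lies in the multiplicative domain of $\Phi\colon(A_1)_\infty\to(A_0)_\infty$. If $x$ commutes with $A_1$, it follows that $\Phi(x)$ commutes with $\Phi(A_1)$, and hence with $A_0$. The argument is symmetric in $\Phi$ and $\Psi$, which proves the first claim. The second follows from Theorem \ref{thm:known}(1) and (2).
\end{proof}

\section{Regularity of the deformed systems}\label{sec:regular}

\subsection{Central rotation algebras}

We will use the following form of recurrence. Given countably many numbers $\zeta_n\in\T$, there are integers $j_k\to\infty$ with $\zeta_n^{j_k}\to1$ for every $n$.

\begin{prop}\label{prop:Z}
Let $t\neq0$ and let $H\subseteq G$ be a closed subgroup.
\begin{enumerate}
\item If $H$ is annihilated by some non-zero $p_0\in\R^2\subseteq\widehat G$, then $\alpha|_H$ is equivariantly $\JS$-stable on $A_t$. In particular, $A_t$ is $\JS$-stable.
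\item The crossed product $A_t\rtimes_\alpha H$ is always $\JS$-stable.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose $q_0\in\R^2$ with $t\sigma(p_0,q_0)=1$. Choose integers $j_k\to\infty$ such that $e^{itj_k\sigma(p_0,\psi(n))}\to1$ for all $n\in\Gamma$. By density there are $m_k,n_k\in\Gamma$ with $\chi(m_k)\to1$, $\chi(n_k)\to1$ and
\[
\varphi(m_k)-j_kp_0\to0,\qquad\varphi(n_k)\to0,\qquad j_k\,|\psi(n_k)-q_0/j_k|\to0.
\]
Since $\rho$ is continuous, $U_{m_k}$ and $U_{n_k}$ asymptotically commute with $V$. By \eqref{eq:comm} they asymptotically commute with every $U_n$. So they are central sequences. They are asymptotically $H$-invariant, uniformly on compact sets, because $j_kp_0$ annihilates $H$. Finally $t\sigma(\psi(m_k),\psi(n_k))\to1$. Hence $(eU_{m_k}e)$ and $(eU_{n_k}e)$ define unitaries $u,v\in(A_t)_\infty^{\alpha|_H}\cap A_t'$ with $uv=e^ivu$. As $1/2\pi$ is irrational, Theorem \ref{thm:known}(2) and (4) apply.

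(2) If $H\subseteq G'$, this follows from (1). Otherwise pick $h_0\in H$ whose $\R^2$-component $y_0$ is non-zero. Choose $j_k\to\infty$ with $\langle j_kh_0,\varphi(n)\rangle\to1$ for all $n\in\Gamma$. Then $\alpha_{j_kh_0}\to\id$ pointwise, so the canonical unitaries $\lambda_{j_kh_0}\in\mathcal M(A_t\rtimes H)$ form a central sequence.

The characters $q_k=y_0/(j_k|y_0|^2)\in\R^2$ tend to $0$ and satisfy $\langle j_kh_0,q_k\rangle=e^i$. Choosing $\varphi(n_k)$ close enough to $q_k$, we find $n_k\in\Gamma$ with
\[
\chi(n_k)\to1,\qquad\varphi(n_k)\to0,\qquad\langle j_kh_0,\varphi(n_k)\rangle\to e^i.
\]
The sequence $(eU_{n_k}e)$ is central in $A_t$ and asymptotically invariant, so it is central for $A_t\rtimes H$. Together with $(\lambda_{j_kh_0})$ it generates a unital copy of an irrational rotation algebra in $\mathcal M(A_t\rtimes H)_\infty$ commuting with $A_t\rtimes H$. Now apply Theorem \ref{thm:known}(1) and (4).
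\end{proof}

\subsection{Simplicity and the Rokhlin property}

For the rest of this section we assume that $V$ is simple and nuclear and satisfies the UCT, and that $\rho_z$ is outer for all $z\neq1$. Let $D\in\{\JS,\Oi\}$ be such that $V\otimes D$ is purely infinite. We can always take $D=\Oi$, and we can take $D=\JS$ if $V$ has no traces. Since $\chi$ is injective, Remark \ref{rem:outer} shows that Lemma \ref{lem:eigen} applies to $\beta\otimes\id_D$, restricted to the subgroup $\Z^N\subset\Gamma$ spanned by the first $N$ generators.

\begin{prop}\label{prop:rokhlin}
Let $t\in\R$.
\begin{enumerate}
\item $B_t$ is simple.
\item The action $\alpha\otimes\id_D$ on $A_t\otimes D$ has the Rokhlin property.
\item $\alpha$ is outer on $A_t$, and $A_t\rtimes_\alpha H$ is simple for every closed subgroup $H\subseteq G$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\kappa\in\widehat\Gamma$. Applying Lemma \ref{lem:eigen} with increasing $N$, we find contractions $y_k\in V\otimes D$ with $y_k^*(vU_n)y_k\to\kappa(n)vU_n$ for all $v\in V\otimes D$ and $n\in\Gamma$. So every ideal of $B_t\otimes D$ is invariant under the dual action of the compact group $\widehat\Gamma$. Averaging over this action shows that a non-zero ideal meets the simple algebra $V\otimes D$, which contains an approximate unit. Thus $B_t\otimes D$ is simple, and so is $B_t$.

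(2) Let $p\in\widehat G$ and choose $m_k\in\Gamma$ with $\varphi(m_k)\to p$ and $\chi(m_k)\to1$. Consider the characters $\kappa_k(n)=e^{-it\sigma(\psi(n),\psi(m_k))}$. For each $k$ apply Lemma \ref{lem:eigen} to $\kappa_k|_{\Z^k}$ and take a sufficiently late term. This gives a central sequence of contractions $y_k\in V\otimes D$ such that, for all $v\in V\otimes D$ and $n\in\Gamma$,
\[
(y_k^*y_k-1)v\to0,\qquad(y_ky_k^*-1)v\to0,\qquad v\,(\beta_n(y_k)-\kappa_k(n)y_k)\to0.
\]
Put $x_k=y_kU_{m_k}$. This sequence asymptotically commutes with $V\otimes D$, and by \eqref{eq:comm}
\[
vU_nx_k-vx_kU_n=v\,\big(\overline{\kappa_k(n)}\beta_n(y_k)-y_k\big)U_{m_k}U_n\to0.
\]
So $(x_k)$ is central in $B_t\otimes D$. Moreover $(\alpha_g\otimes\id)(x_k)=\langle g,\varphi(m_k)\rangle x_k$. The elements $ex_ke$ are asymptotically unitary in $A_t\otimes D$, and their polar parts are the required unitaries.

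(3) By (2), $\alpha_g\otimes\id_D$ acts non-trivially on central sequences if $g\neq0$, so $\alpha_g$ is outer. Every character of $H$ is the restriction of some $p\in\widehat G$. If $(u_k)$ are Rokhlin unitaries for $p$, then $\Ad u_k^*$ converges pointwise on $(A_t\otimes D)\rtimes H$ to the corresponding dual automorphism. So every ideal of this crossed product is invariant under the dual action, and is therefore induced from an invariant ideal of $A_t\otimes D$ \cite{OP}. By (1), $(A_t\rtimes H)\otimes D$ is simple.
\end{proof}

\begin{prop}\label{prop:classifiable}
Let $H\subseteq G$ be a closed subgroup. Then $A_1\rtimes_\alpha H$ is classifiable. If $V$ is $KK$-contractible and has no traces, then $A_1\rtimes_\alpha H$ is isomorphic to $\Ot$ or $\Ot\otimes\K$.
\end{prop}
\begin{proof}
It is simple and $\JS$-stable by Propositions \ref{prop:Z} and \ref{prop:rokhlin}. It is a full corner of $B_1\rtimes H$. Since $H$ acts trivially on $V$, the latter is a twisted crossed product of $V\otimes C^*(H)$ by $\Gamma$, hence an inductive limit of iterated crossed products of $V\otimes C_0(\widehat H)$ by $\Z$. So it is nuclear and satisfies the UCT. If $V$ is $KK$-contractible, its $K$-theory vanishes by the Pimsner--Voiculescu sequence.

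Suppose that $\tau$ is a trace on $A_1\rtimes H$. Then $0<\tau(g)<\infty$ for some positive $g\in C_c(\widehat H)\subseteq C^*(H)$. As $g$ commutes with $eVe$, the map $v\mapsto\tau(vg)$ is a non-zero bounded trace on $eVe$, so $V$ has a trace. Thus if $V$ has no traces, $A_1\rtimes H$ is purely infinite by Theorem \ref{thm:known}(3). The last claim follows from the Kirchberg--Phillips theorem \cite{Phi}.
\end{proof}

\subsection{Twisted crossed products}

Let $G=\R^2$. For $s\in\R$ we write $A\rtimes_{\alpha,s}\R^2$ for the crossed product in which the implementing unitaries satisfy $\lambda_y\lambda_{y'}=e^{\frac{is}2\sigma(y,y')}\lambda_{y+y'}$. For fixed $s$, its isomorphism class depends only on the cocycle conjugacy class of $\alpha$. The next computation is a special case of the known description of Rieffel deformations by crossed products \cite{Kas,Nes}.

\begin{prop}\label{prop:twisted}
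For $s\neq0$ we have $A_1\rtimes_{\alpha,s}\R^2\cong A_{1-1/s}\otimes\K$. This algebra is $\JS$-stable if $s\neq1$, and it is $A_0\otimes\K$ if $s=1$.
\end{prop}
\begin{proof}
For $p\in\R^2$ put $p^\sharp=(-p_2,p_1)/s$. Then $\lambda_y\lambda_{p^\sharp}\lambda_y^*=e^{iy\cdot p}\lambda_{p^\sharp}$ and $s\sigma(p^\sharp,q^\sharp)=\sigma(p,q)/s$. So the multipliers $\tilde U_m=\lambda_{\psi(m)^\sharp}^*U_m$ of $B_1\rtimes_{\alpha,s}\R^2$ commute with all $\lambda_y$. Together with $V$ they satisfy the relations of $B_{1-1/s}$. This substitution is reversible, so $B_1\rtimes_{\alpha,s}\R^2$ is the tensor product of $B_{1-1/s}$ with the twisted group algebra of $\R^2$. The latter is $\K$ by the Stone--von Neumann theorem. Now cut down by $e$ and use Proposition \ref{prop:Z}(1).
\end{proof}

\section{Circle actions with irregular crossed products}\label{sec:seeds}

We need pairs $(V,\rho)$ as in the previous section for which $B_0=V\rtimes_\beta\Gamma$ is not $\JS$-stable. In both constructions the obstruction is an Euler class, and it survives in $B_0$ because $\rho$ is implemented on the vector bundles that carry it.

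\subsection{A traceless example}

\begin{theorem}\label{thm:traceless}
There is a separable, simple, nuclear, $KK$-contractible $C^*$-algebra $V$ without traces and with a non-zero projection, together with an action $\rho\colon\T\acts V$, such that $\rho_z$ is outer for $z\neq1$ and $V\rtimes_\beta\Gamma$ is not $\JS$-stable.
\end{theorem}

Let $\W$ be the set of non-empty finite words in the letters $1,2,3,\dots$. Let $\W_j\subset\W$ be the finite set of words of length less than $j$ whose letters are all less than $j$. These sets increase to $\W$. Call a word $k_1\cdots k_n$ \emph{admissible} if $k_1\cdots k_i\notin\W_{k_{i+1}}$ for all $1\leq i<n$. Let $N_j$ be the number of words of length at most $j^2$ with letters less than $j$, counting the empty word.

\begin{lemma}\label{lem:words}
One can assign to each $v\in\W$ an admissible suffix $w(v)$ of $v$, in such a way that a word with first letter $j$ is assigned to at most $N_j$ words.
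\end{lemma}
\begin{proof}
Let $v=k_1\cdots k_n$ and start at position $i=1$. If the suffix starting at $i$ is not admissible, there is $i'>i$ with $k_i\cdots k_{i'-1}\in\W_{k_{i'}}$, and we move to $i'$. One-letter words are admissible, so the process stops at an admissible suffix $w(v)$. Let $j$ be its first letter. Each move passes over fewer than $k_{i'}$ letters, all less than $k_{i'}$. So the letters at the visited positions increase strictly up to $j$. It follows that $v=v'w(v)$, where $v'$ has length at most $j^2$ and letters less than $j$.
\end{proof}

For $w\in\W$ with first letter $j$ put $X_w=\C P^{N_j}$, and let
\[
X=\prod_{w\in\W}X_w,\qquad Z=(0,1]\times X.
\]
Let $\ell_w$ be the pull-back, to $X$ or to $Z$, of the hyperplane bundle on $X_w$. Choose a countable dense subset of $Z$ containing a point $z_*\in\{1\}\times X$. Let $z_j=(t_j,c_j)$ be a sequence in this set in which each of its points occurs infinitely often. Define $\mu_j\colon Z\to Z$ by $\mu_j(t,x)=(t_j,x')$, where
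\[
x'_w=\begin{cases}(c_j)_w&\text{if }w\in\W_j,\\x_{wj}&\text{if }w\notin\W_j.\end{cases}
\]
Since the sets $\W_j$ exhaust $\W$, we have
\begin{equation}\label{eq:const}
\sup_{z\in Z}|f(\mu_j(z))-f(z_j)|\to0\quad\text{as }j\to\infty,\qquad f\in C_0(Z).
\end{equation}
Define line bundles $L_v$ on $Z$, for $v\in\W$, by $L_j=\ell_j$ and $L_{vj}=\mu_j^*L_v\otimes\ell_j$.

\begin{lemma}\label{lem:euler}
For every finite set $S\subset\W$, the bundle $\bigoplus_{v\in S}L_v$ has non-zero top Chern class on $\{1\}\times X$.
\end{lemma}
\begin{proof}
The bundle $\mu_j^*\ell_w$ is trivial if $w\in\W_j$, and is $\ell_{wj}$ otherwise. By induction, $L_v$ is the tensor product of the $\ell_w$ over all admissible suffixes $w$ of $v$. Restrict to the product of the finitely many factors $X_w$ involved. Its cohomology ring is generated by the classes $h_w=c_1(\ell_w)$, subject only to $h_w^{N_j+1}=0$, where $j$ is the first letter of $w$. The top Chern class $\prod_{v\in S}c_1(L_v)$ is a polynomial in the $h_w$ with non-negative coefficients. It contains the monomial $\prod_{v\in S}h_{w(v)}$, which is non-zero by Lemma \ref{lem:words}.
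\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traceless}]
Let $E_j=C_0(Z,\ell_j)$, regarded as a correspondence over $C_0(Z)$ with left action $f\cdot\xi=(f\circ\mu_j)\xi$. Put $E=\bigoplus_jE_j$. This correspondence is full, and its left action is injective and non-degenerate. Its Fock module is
\[
\mathcal F=C_0(Z)\oplus\bigoplus_{v\in\W}C_0(Z,L_v).
\]
Let $\mathcal T$ be the Toeplitz--Pimsner algebra, generated on $\mathcal F$ by $C_0(Z)$ and the creation operators $T_\xi$. It is nuclear \cite[Theorem 7.2]{Kat} and $KK$-equivalent to the cone $C_0(Z)$ \cite[Theorem 4.4]{Pim}, so it is $KK$-contractible. Let $\rho$ be the gauge action, $\rho_z(T_\xi)=zT_\xi$ for $\xi\in E$. Let $P\colon\mathcal T\to C_0(Z)$ be the compression to the first summand of $\mathcal F$.

The homogeneous coordinates give sections $\xi_{j,0},\dots,\xi_{j,N_j}$ of $\ell_j$ with $\sum_k|\xi_{j,k}|^2=1$. For $g\in C_0(Z)$ put $s_{j,k}=T_{\xi_{j,k}g}$, so that $\sum_ks_{j,k}^*s_{j,k}=|g|^2$. We claim that
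\begin{equation}\label{eq:slice}
\Big\|\sum_ks_{j,k}^*\,b\,s_{j,k}-P(b)(z_j)\,|g|^2\Big\|\to0\quad\text{as }j\to\infty,\qquad b\in\mathcal T.
\end{equation}
For $b\in C_0(Z)$ this is \eqref{eq:const}. Now let $b=T_\xi T_\eta^*$, where $\xi$ and $\eta$ each lie in one summand of $\mathcal F$, not both in the first. Then $P(b)=0$, and $s_{j,k}^*bs_{j,k}=0$ as soon as $j$ differs from the first letters of the words involved. These elements span a dense subspace together with $C_0(Z)$, and the maps in \eqref{eq:slice} are uniformly bounded. This proves the claim.

\emph{Simplicity.} Let $I$ be an ideal and $0\neq a\in I_+$. There is a vector $\xi$ in a finite sum of summands of $\mathcal F$ with $\langle\xi,a\xi\rangle\neq0$. Then $b=T_\xi^*aT_\xi\in I$ has $P(b)\neq0$, so $P(b)(z_j)$ takes a fixed non-zero value infinitely often. By \eqref{eq:slice}, $|g|^2\in I$ for all $g\in C_0(Z)$. Since $C_0(Z)$ contains an approximate unit, $I=\mathcal T$.

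\emph{Outerness.} Suppose that $\rho_z=\Ad u$ with $u\in\mathcal M(\mathcal T)$. Choose $f\in C_0(Z)$ equal to $1$ on $\{1\}\times X$. If $z_j=z_*$, then $fs_{j,k}=s_{j,k}$, and hence
\[
\sum_ks_{j,k}^*\,uf\,s_{j,k}=z\sum_ks_{j,k}^*s_{j,k}u=z|g|^2u.
\]
By \eqref{eq:slice} we get $z|g|^2u=P(uf)(z_*)|g|^2$ for all $g$. So $u$ is a scalar and $z=1$.

\emph{Absence of traces.} Take $g\in C_c(Z)$ with $0\leq g\leq1$ and $g=1$ on $\{1\}\times X$. For the infinitely many $j$ with $t_j=1$, the elements $b_j=\sum_ks_{j,k}s_{j,k}^*$ are pairwise orthogonal positive contractions with $gb_j=b_j$. So any finite sum of them is dominated by $g^2$. A trace $\tau$ would satisfy $0<\tau(g^2)<\infty$ and $\tau(b_j)=\tau(g^2)$ for all these $j$, which is impossible.

\emph{Failure of $\JS$-stability.} The algebra $\mathcal T\rtimes_\beta\Gamma$ is nuclear and has no traces, and it is simple by Proposition \ref{prop:rokhlin}(1). Suppose that it is $\JS$-stable. Then it is purely infinite, so the function $f(t,x)=t$ satisfies $f\oplus f\precsim f$. Choose $r_1,r_2\in\mathcal T\rtimes_\beta\Gamma$ with $\|r_a^*fr_b-\delta_{ab}f\|<1/3$ for $a,b\in\{1,2\}$.

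The crossed product acts on $\mathcal F$, with $U_m$ acting as the scalar $\chi(m)^n$ on the summands indexed by words of length $n\geq0$. It therefore acts on the restriction of $\mathcal F$ to $\{1\}\times X$. This restriction contains the unit vector $\Omega=1\in C(X)$, and $f\Omega=\Omega$. The sections $f^{1/2}r_1\Omega$ and $f^{1/2}r_2\Omega$ have a Gram matrix within $2/3$ of the identity at every point. After truncation we get two pointwise linearly independent sections of $\C\oplus\bigoplus_{v\in S}L_v$, for some finite $S$. This forces the Chern class of degree $|S|$ to vanish, contradicting Lemma \ref{lem:euler}.

Finally put $V=\mathcal T\otimes\K$, with the action $\rho\otimes\id$. All the properties above pass to $V$. Being simple, stable, exact and traceless, $V$ has no quasitraces \cite{Haa,Kir} and so contains a non-zero projection \cite{BC}.
\end{proof}

\subsection{An example with a unique trace}

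\begin{theorem}\label{thm:finite}
There is a unital simple AH algebra $V$ with a unique trace $\tau$, together with an action $\rho\colon\T\acts V$, such that $\rho_z$ is outer for $z\neq1$ and $V\rtimes_\beta\Gamma$ is not $\JS$-stable. Moreover, for each $l\in\Z$ there is a central sequence of partial isometries $s_k\in V$ with
\begin{equation}\label{eq:s}
s_k^2=0,\qquad\rho_z(s_k)=z^ls_k,\qquad\tau(s_k^*s_k)\to1/2.
\end{equation}
\end{theorem}
\begin{proof}
We define spaces $X_i$ and vector bundles $P_i$ over them, and put $V_i=C(X_i,\operatorname{End}P_i)$. Let $X_0$ be a point and $P_0=\C$. Given $X_i$ and $P_i$, choose a finite set $Y_i\subseteq X_i$ with at least $i+1$ points, whose image in $X_j$ is $\frac1{i+1}$-dense for each $j\leq i$. Put $r_{i+1}=2|Y_i|\operatorname{rank}P_i$ and $X_{i+1}=X_i\times\C P^{r_{i+1}}$. Let $\ell_{i+1}$ be the hyperplane bundle on the new factor. Suppressing pull-backs, set
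\[
P_{i+1}=P_i\oplus\bigoplus_{y\in Y_i}(P_i)_y\otimes\C^2\otimes\ell_{i+1},\qquad
\iota_i(a)=a\oplus\bigoplus_{y\in Y_i}a(y)\otimes1\otimes1.
\]
Let $V$ be the inductive limit of the maps $\iota_i\colon V_i\to V_{i+1}$.

A non-zero element of $V_j$ is non-zero at some point of $Y_i$ for large $i$, so it becomes full in $V_{i+1}$. Hence $V$ is simple. Traces on $V_i$ correspond to probability measures on $X_i$. Restriction along $\iota_i$ contracts distances between them by the factor $(1+2|Y_i|)^{-1}\leq1/3$, so $V$ has a unique trace.

Let $s_i\in V_{i+1}$ vanish on the first summand of $P_{i+1}$ and act as $1\otimes e_{21}\otimes1$ on the others. It commutes with $\iota_i(V_i)$, and $\tau(s_i^*s_i)=|Y_i|/(1+2|Y_i|)$. Let $(l_i)$ be a sequence in which every integer occurs infinitely often. Define unitary representations $w_i\colon\T\to V_i$ by $w_0=1$ and
\[
w_{i+1}(z)=\iota_i(w_i(z))\big(1+(z^{l_i}-1)s_is_i^*\big).
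\]
The actions $\Ad w_i$ are compatible with the $\iota_i$, so they define an action $\rho$ on $V$, and $\rho_z(s_i)=z^{l_i}s_i$. Subsequences of $(s_i)$ give \eqref{eq:s}. The case $l=1$ shows that $\rho_z$ is outer for $z\neq1$.

We have $X_1=\C P^2$ and $P_1=\C\oplus\ell_1^{\oplus2}$. Let $p,q\in V_1$ be the projections onto these two summands. A bundle of rank $6$ over $\C P^2$ has a trivial subbundle of rank $4$, so $4[p]\leq3[q]$. If $V\rtimes_\beta\Gamma$ were $\JS$-stable, almost unperforation would give $p\precsim q$ in $V\rtimes_\beta\Gamma$, and hence in $V_i\rtimes_\beta\Gamma$ for some $i$. The covariant pair $(\id,w_i\circ\chi)$ maps this algebra onto $V_i$, so $p\precsim q$ in $V_i$. The range of $p$ in $P_i$ contains a trivial line bundle. The range of $q$ is $\bigoplus_{j\leq i}\ell_j^{\oplus d_j}$ with $d_j\leq r_j$, and its Euler class $\prod_jc_1(\ell_j)^{d_j}$ is non-zero. This is a contradiction.
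\end{proof}

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $(V,\rho)$ from Theorem \ref{thm:traceless} and a non-zero projection $e\in V$, and consider $\alpha\colon G\acts A_1$. Proposition \ref{prop:classifiable} gives (1). Applied to the trivial subgroup, it also shows that the unital algebra $A_1$ is $\Ot$. Outerness and (2) follow from Proposition \ref{prop:rokhlin} with $D=\JS$. The algebra $B_0$ is simple and not $\JS$-stable, so its corner $A_0$ is not $\JS$-stable either. Hence (3) follows from Theorem \ref{thm:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $\alpha$ be the action just constructed for $G=\R^2$. For $r>0$ put $\alpha^{(r)}_y=\alpha_{ry}$. These actions have all the properties in Theorem \ref{thm:A}, and their $\JS$-stabilizations are cocycle conjugate by Theorem \ref{thm:known}(5). Rescaling gives
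\[
A_1\rtimes_{\alpha^{(r)},s}\R^2\cong A_1\rtimes_{\alpha,s/r^2}\R^2.
\]
By Proposition \ref{prop:twisted}, for $s\neq0$ this algebra fails to be $\JS$-stable exactly when $s=r^2$. So the actions $\alpha^{(r)}$ are pairwise non-cocycle conjugate.

A proper closed subgroup $H\subset\R^2$ has a non-zero annihilator, so $\alpha^{(r)}|_H$ is equivariantly $\JS$-stable by Proposition \ref{prop:Z}(1). If $H\cong\R$, it is thus cocycle conjugate to $\alpha^{(r)}|_H\otimes\id_\JS$, which has the Rokhlin property. This property is invariant under cocycle conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $(V,\rho)$ from Theorem \ref{thm:finite} and $e=1$, and put $A=A_1$. Proposition \ref{prop:classifiable} shows that $A$ is classifiable and gives (1). Theorem \ref{thm:reduction} gives (3).

The trace of $V$ extends to $A$ through the canonical expectation. Let $\tau$ be any trace on $A$ and let $m\neq0$. Since $\psi(m)\neq0$, there are $n_k\in\Gamma$ with $\chi(n_k)\to1$ and $e^{i\sigma(\psi(n_k),\psi(m))}\to-1$. Conjugating by $U_{n_k}$ gives $\tau(vU_m)=-\tau(vU_m)$ for $v\in V$. So $\tau$ is unique.

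Let $g\neq0$ and pick $p\in\widehat G$ with $\langle g,p\rangle\neq1$. Choose $m_k$ with $\varphi(m_k)\to p$ and $\chi(m_k)\to1$. Since $\chi$ is injective, its powers are dense in $\widehat\Gamma$. So there are integers $l_k$ with $\chi(n)^{l_k}e^{i\sigma(\psi(n),\psi(m_k))}\to1$ for all $n\in\Gamma$. By \eqref{eq:s} there is a central sequence $(s_k)$ in $V$ with $\rho_z(s_k)=z^{l_k}s_k$ and $\tau(s_k^*s_k)\to1/2$. Then $x_k=s_kU_{m_k}$ is central in $A$, and $\|\alpha_g(x_k)-x_k\|_{2,\tau}$ does not tend to $0$. Hence $\alpha_g$ is outer on $\pi_\tau(A)''$.

Finally, the sequence in \eqref{eq:s} for $l=0$ commutes with all $U_m$ and is fixed by $\alpha$. It generates a unital copy of $M_2$ in the tracial central sequence algebra of $A$. Faster and faster subsequences give commuting copies, and hence a unital copy of the CAR algebra inside the tracial ultrapower of $V$. Its weak closure contains every matrix algebra unitally, commutes with $A$, and is represented by sequences in $V\subseteq A^\alpha$. This proves (2).
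\end{proof}

For flows we keep one of the two directions of $\R^2$, and use spectral gap to force central sequences to be almost invariant in the other.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Apply Notation \ref{not:setup} with $G=\R^2$ and $V=\C$. Write $S=B_1$, and write $\theta$ for the $\R^2$-action on it. The commutation bicharacter in \eqref{eq:comm} is non-degenerate, so $S$ is simple with a unique trace \cite{Sla}. The algebra $B_0=C^*(\Gamma)$ is commutative, and $\Phi$ and $\Psi$ preserve the canonical traces.

Let $\Lambda_0\subset SO(3)$ be a finitely generated free group whose representation on $L^2(S^2)\ominus\C$ has no almost invariant vectors \cite{LPS}. Its action on the sphere $S^2$ is minimal and uniquely ergodic. Let $h\colon S^2\to[-1,1]$ be the height function, which is uniformly distributed. Let the free group $\Lambda=\Lambda_0*\langle c\rangle$ act on $C(S^2,S)$, with $\Lambda_0$ acting by rotations and
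\[
(c\cdot f)(x)=\theta_{(0,h(x))}(f(x)).
\]
Put $A=C(S^2,S)\rtimes_r\Lambda$, with canonical unitaries $u_g$ for $g\in\Lambda$. This algebra is exact, and it is simple with a unique trace $\tau$ by \cite{HS}. Let $\alpha_t$ act as $\theta_{(t,0)}$ on the values of functions and trivially on the $u_g$.

We regard $S$ as the constant functions. Then $U_m$ commutes with $C(S^2)$ and with $\Lambda_0$, and
\[
u_cU_mu_c^*=e^{i\psi_2(m)h}U_m.
\]
Run the proof of Proposition \ref{prop:Z} with $p_0=(1,0)$ if $H$ is trivial, and with $h_0\in\R\times\{0\}$ otherwise. All sequences $U_{m_k}$ and $U_{n_k}$ produced there have $\psi_2(m_k)\to0$ and $\psi_2(n_k)\to0$, so they remain central in $A$. In the second case we also have $\alpha_{j_kh_0}\to\id$ on $A$. The same proof therefore shows that $A\rtimes_\alpha H$ is $\JS$-stable for every closed subgroup $H\subseteq\R$.

Let $E$ be the trace-preserving expectation of $\pi_\tau(A)''$ onto $S''$. Let $(x_k)$ be a bounded sequence in $\pi_\tau(A)''$ with $\|[x_k,u_g]\|_2\to0$ for all $g\in\Lambda$. The $2$-norms of the Fourier coefficients of $x_k$ form an asymptotically conjugation invariant sequence in $\ell^2(\Lambda)$. Since $\Lambda$ is not inner amenable \cite{Eff}, they concentrate at the identity. The spectral gap of $\Lambda_0$ then gives $\|x_k-E(x_k)\|_2\to0$. Write $y_k=E(x_k)=\sum_ma_k(m)U_m$. Commutation with $u_c$ yields
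\begin{equation}\label{eq:gap}
\sum_m|a_k(m)|^2\int_{-1}^1|e^{i\psi_2(m)s}-1|^2\,ds\longrightarrow0.
\end{equation}

If $\alpha_t=\Ad u$ for a unitary $u\in\pi_\tau(A)''$, we can apply this to the constant sequence $u$. As $\psi_2$ is injective, $u$ is a scalar, and so $t=0$. Thus $\alpha$ is strongly outer.

Now suppose that there is a unital $*$-homomorphism $\JS\to A_\infty^\alpha\cap A'$. By the above, applying $E$ termwise turns it into a unital $*$-homomorphism $\pi$ from $\JS$ to the tracial ultrapower $S^\omega$. Let $y=(y_k)$ be in its image. Asymptotic $\alpha$-invariance gives \eqref{eq:gap} with $\psi_1$ in place of $\psi_2$ as well. So for each $\delta>0$, the sum of $|a_k(m)|^2$ over all $m$ with $|\psi(m)|\geq\delta$ tends to $0$. By the formula in Lemma \ref{lem:gauss}, the trace-preserving map $\Phi\colon S^\omega\to C^*(\Gamma)^\omega$ satisfies $\|\Phi(y)\|_2=\|y\|_2$. The positive element $\Phi(y^*y)-\Phi(y)^*\Phi(y)$ then has trace zero, so it vanishes. Hence $\Phi\circ\pi$ is a unital $*$-homomorphism from $\JS$ to a commutative $C^*$-algebra, which is impossible. By Theorem \ref{thm:known}(2), $\alpha$ is not equivariantly $\JS$-stable.
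\end{proof}

\end{document}
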